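\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathsf{X}}
\newcommand{\lang}{\mathcal{L}_{\X}}
\newcommand{\alg}{\widetilde{\mathcal{A}}_R(\X)}
\newcommand{\alf}{\mathscr{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\Om}{\Omega_{\Rel}}
\newcommand{\Rpar}{R_{\operatorname{par}}}
\newcommand{\Apar}{A_{\operatorname{par}}}
\newcommand{\Lc}{\operatorname{Lc}}
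\newcommand{\eps}{\varepsilon}

\title[Partial group algebras and subshift algebras]{An elementary approach to partial group algebras with relations and to the simplicity of subshift algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the two principal theorems of Boava, de Castro, Gon\c{c}alves and van Wyk on partial group algebras with relations. The first describes such an algebra as the partial skew group ring of a topological partial action. We prove it by localizing at maximal ideals, without assuming that the base ring is indecomposable. The second states that the algebra of a subshift over an arbitrary alphabet, with coefficients in a field, is simple exactly when the subshift satisfies condition (L) and is compactly cofinal. We prove it by computing with the points of the subshift. Neither proof uses Stone duality or groupoids.
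\end{abstract}

\maketitle

\section{Introduction}

Many algebras generated by partial isometries can be presented by a partial representation of a group together with relations among its range projections. Exel, Laca and Quigg \cite{ELQ} showed that a C*-algebra with such a presentation is the crossed product of a partial action on a space of subsets of the group. Algebraic partial group algebras were studied in \cite{DEP,DE05}, and a topological model for their twisted versions over a field appears in \cite{DJ}.

Boava, de Castro, Gon\c{c}alves and van Wyk \cite{BCGW} treat arbitrary relations in the algebraic setting and obtain two principal theorems. The first, \cite[Theorem~4.4]{BCGW}, is the algebraic counterpart of the result of \cite{ELQ}. Its proof passes through an abstract partial skew group ring, Stone duality, Keimel's theorem \cite{Keimel}, and a study of ideals of locally constant functions. The second, \cite[Theorem~5.25]{BCGW}, is a simplicity criterion for the subshift algebras of \cite{BCGWSubshift}. It extends to arbitrary alphabets the criterion that Dokuchaev and Exel \cite{DE17} found for C*-algebras over finite ones. Its proof applies the first theorem, identifies the resulting action with an action on a Stone dual, and characterizes minimality. It then invokes a Steinberg algebra model \cite{BG}, a characterization of effectiveness \cite{BCGWCstar}, and the simplicity theorem of \cite{BCFS}. We prove both theorems directly, and independently of each other.

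In Section~2, we derive the identities for partial representations on which both proofs rest. In Section~3, we prove the first theorem (Theorem~\ref{top}). The point is that an idempotent in a local ring is $0$ or $1$, so that each localization of the commutative subalgebra singles out a subset of the group. This works over every commutative ring, and the remaining hypothesis of the theorem turns out to be necessary.

In Section~4, we recover the realization of subshift algebras as partial group algebras with relations (Theorem~\ref{realization}) and prove the simplicity criterion (Theorem~\ref{simple}). Two observations replace the dynamical machinery. Compact cofinality is a finite covering property, and it expresses that certain idempotents generate the unit ideal. Under condition (L), one compression by a long prefix of a suitable point produces such an idempotent in any nonzero ideal. We do not treat the C*-algebraic version of the criterion.

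Several ingredients come from earlier work. Reading a subset of the group off a character goes back to \cite{ELQ}, and studying a ring with many idempotents stalk by stalk goes back to Pierce \cite{Pierce}. The module used in Section~4, and the argument that it is not faithful when (L) fails, are due to Gon\c{c}alves and Royer \cite{GR}. Lemma~\ref{prefix} is a version of \cite[Lemma~5.22]{BCGW} for subsets of the subshift. Proposition~\ref{reduce} is a form of the uniqueness theorem that Bagio, Gil Canto, Gon\c{c}alves and Royer \cite[Theorem~5.1]{BGGR} deduce from their reduction theorem; see \cite{GNN} for an extension to labelled spaces. In place of their successive reductions we cut down near a point that is not fixed, as is usual for topologically free actions \cite{ELQ,BCFS}. These ingredients are all proved below in the form needed.

\section{Partial representations and partial group algebras}

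This section collects the formal properties of partial representations. Throughout the paper, $R$ is a nonzero commutative unital ring, and algebras and their homomorphisms are unital. We fix a group $G$ with identity $e$. A \emph{polynomial} is an element of $R[t_g:g\in G]$.

\begin{definition}[\cite{DE05}]\label{parrep}
A map $\pi$ from $G$ to an $R$-algebra is a \emph{partial representation} if, for all $g,h\in G$,
\begin{enumerate}[(i)]
\item $\pi(e)=1$;
\item $\pi(g)\pi(h)\pi(h^{-1})=\pi(gh)\pi(h^{-1})$;
\item $\pi(g^{-1})\pi(g)\pi(h)=\pi(g^{-1})\pi(gh)$.
\end{enumerate}
We write $\eps_g=\pi(g)\pi(g^{-1})$.
\end{definition}

The next lemma is standard; compare \cite[Proposition~9.8]{Exel}.

\begin{lemma}\label{basic}
The $\eps_g$ are commuting idempotents, and
\[
\eps_g\pi(g)=\pi(g),\qquad \pi(g)\pi(h)=\eps_g\pi(gh),\qquad \pi(g)\eps_h=\eps_{gh}\pi(g).
\]
If $D$ is the algebra generated by the $\eps_g$, then the algebra generated by $\pi(G)$ is $\sum_gD\pi(g)$. For $d\in D$, we have $d\pi(g)=0$ if and only if $d\eps_g=0$.
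\end{lemma}

\begin{proof}
The first identity follows from (i) and (ii), and it shows that $\eps_g$ is idempotent. The second follows on multiplying (iii) on the left by $\pi(g)$. Both sides of the third equal $\pi(gh)\pi(h^{-1})$, by (ii) and (iii) respectively. Applying the third twice gives $\eps_g\eps_h=\pi(g)\eps_{g^{-1}h}\pi(g^{-1})=\eps_h\eps_g$. The identities imply $D\pi(g)D\pi(h)\subseteq D\pi(gh)$, so $\sum_gD\pi(g)$ is an algebra. For the last claim, multiply on the right by $\pi(g^{-1})$ or by $\pi(g)$.
\end{proof}

For a polynomial $q$, we write $q(\eps)$ for the result of substituting $\eps_g$ for each $t_g$.

\begin{definition}[\cite{BCGW}]
Let $\Rel$ be a set of polynomials. The \emph{partial group algebra with relations} $\Rpar(G,\Rel)$ is the universal $R$-algebra generated by a partial representation $g\mapsto[g]$ such that $r(\eps)=0$ for all $r\in\Rel$. Its subalgebra generated by the $\eps_g$ is denoted by $\Apar(G,\Rel)$.
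\end{definition}

On the ideal $\Apar(G,\Rel)\eps_{g^{-1}}$, the map $a\mapsto[g]a[g^{-1}]$ is a homomorphism sending $\eps_h\eps_{g^{-1}}$ to $\eps_{gh}\eps_g$. These maps, which we call \emph{conjugation}, are those of the algebraic partial action in \cite[Proposition~2.10]{BCGW}.

\begin{lemma}\label{graded}
Let $\phi$ be a homomorphism from $\Rpar(G,\Rel)$ to a $G$-graded algebra such that each $\phi([g])$ has degree $g$. If $\phi$ is injective on $\Apar(G,\Rel)$, then $\phi$ is injective.
\end{lemma}

\begin{proof}
Write an element of $\ker\phi$ as $\sum_ga_g[g]$ with $a_g\in\Apar(G,\Rel)$. Comparing degrees gives $\phi(a_g[g])=0$ for each $g$. Hence $\phi(a_g\eps_g)=0$, so $a_g\eps_g=0$ and $a_g[g]=0$.
\end{proof}

\section{The topological description of partial group algebras}

We now describe $\Rpar(G,\Rel)$ by a topological partial action. Let $X_G$ be the set of subsets of $G$ that contain $e$, a compact subspace of $\{0,1\}^G$. For a polynomial $q$ and $\xi\in X_G$, let $q(\xi)\in R$ be the value of $q$ when $t_g=1$ for $g\in\xi$ and $t_g=0$ otherwise. Put
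\[
\Om=\{\xi\in X_G: r(g^{-1}\xi)=0\text{ for all }r\in\Rel\text{ and }g\in\xi\}.
\]
This set is closed, since the condition imposed by each pair $(r,g)$ involves finitely many coordinates. Let $\Lc(\Om,R)$ be the algebra of locally constant functions $\Om\to R$, and let $1_g$ be the characteristic function of the clopen set $\Omega_g=\{\xi\in\Om:g\in\xi\}$. We consider the following hypothesis.
\begin{itemize}
\item[(H)] For each $\xi\in X_G\setminus\Om$, some polynomial $q$ satisfies $q(\xi)=1$ and $q(\eps)=0$ in $\Rpar(G,\Rel)$.
\end{itemize}
This is the hypothesis of \cite[Theorem~4.4]{BCGW}: the ideal denoted there by $\Theta(\ker\rho)$ consists of the functions $\xi\mapsto q(\xi)$ with $q(\eps)=0$ in $\Rpar(G,\Rel)$.

\begin{remark}\label{field}
Every field satisfies (H). Given $\xi\in X_G\setminus\Om$, choose $r\in\Rel$ and $g\in\xi$ with $c=r(g^{-1}\xi)\neq0$. Let $r'$ be obtained from $r$ by replacing each $t_h$ with $t_{gh}$. Then $r'(\xi)=c$ and $r'(\eps)\eps_g=[g]r(\eps)[g^{-1}]=0$, so we may take $q=c^{-1}t_gr'$.
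\end{remark}

The following lemma is the heart of the proof.

\begin{lemma}\label{local}
Assume \textup{(H)}. If a polynomial $f$ vanishes on $\Om$, then $f(\eps)=0$ in $\Rpar(G,\Rel)$.
\end{lemma}

\begin{proof}
It suffices to show that $f(\eps)$ becomes zero in the localization $L$ of the commutative ring $\Apar(G,\Rel)$ at an arbitrary maximal ideal. Since $L$ is local, each $\eps_g$ becomes $0$ or $1$ in $L$. Let $\xi\in X_G$ be the set of those $g$ for which it becomes $1$. Then $q(\eps)=q(\xi)1$ in $L$ for every polynomial $q$. If $\xi\notin\Om$, then (H) gives $0=1$ in $L$, which is false. So $\xi\in\Om$, and $f(\eps)=f(\xi)1=0$ in $L$.
\end{proof}

Recall that a partial action $\theta$ on an algebra, with ideals $D_g$ having identities $1_g$, has a \emph{partial skew group ring} $\bigoplus_gD_g\delta_g$. This is the associative $G$-graded algebra with product $(f\delta_g)(f'\delta_h)=f\theta_g(1_{g^{-1}}f')\delta_{gh}$; see \cite{DE05}.

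\begin{theorem}\label{top}
Let $R$ be a nonzero commutative unital ring, $G$ a group, and $\Rel$ a set of relations satisfying \textup{(H)}, as is automatic when $R$ is a field. Then:
\begin{enumerate}[(i)]
\item The assignment $\eps_g\mapsto1_g$ defines an isomorphism $\Theta_\Rel:\Apar(G,\Rel)\to\Lc(\Om,R)$.
\item The maps $\widehat\theta_g:\Omega_{g^{-1}}\to\Omega_g$, $\xi\mapsto g\xi$, form a topological partial action on $\Om$.
\item Let $D_g=1_g\Lc(\Om,R)$. For $f\in D_{g^{-1}}$, let $\theta_g(f)\in D_g$ be $f\circ\widehat\theta_{g^{-1}}$ extended by zero. Then $\theta$ is a partial action with $\theta_g(1_h1_{g^{-1}})=1_{gh}1_g$, and $\Theta_\Rel$ carries conjugation to $\theta$.
\item The assignment $[g]\mapsto1_g\delta_g$ defines an isomorphism $\Rpar(G,\Rel)\to\Lc(\Om,R)\rtimes_\theta G$.
\end{enumerate}
Conversely, \textup{(i)} implies \textup{(H)}.
\end{theorem}

\begin{proof}
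Let $\xi\in\Om$ and $g^{-1}\in\xi$. The sets $h^{-1}(g\xi)$ with $h\in g\xi$ are exactly the sets $k^{-1}\xi$ with $k\in\xi$, so $g\xi\in\Om$. It follows that $\Omega_g=\Om\cap g\Om$. Thus $\widehat\theta$ is the restriction to $\Om$ of the translation action on $\{0,1\}^G$, and its domains are clopen. This proves (ii). The maps $\theta_g$ form the dual partial action, and $\theta_g(1_h1_{g^{-1}})=1_{gh}1_g$ because $h\in g^{-1}\xi$ means $gh\in\xi$.

Consequently $(1_g\delta_g)(1_h\delta_h)=1_g1_{gh}\delta_{gh}$. So $g\mapsto1_g\delta_g$ is a partial representation: both sides of Definition~\ref{parrep}(ii) equal $1_g1_{gh}\delta_g$, and both sides of Definition~\ref{parrep}(iii) equal $1_{g^{-1}}1_h\delta_h$. Its idempotents are the $1_g\delta_e$. They satisfy $\Rel$, since each $r\in\Rel$ vanishes on $\Om$. We obtain a homomorphism $\eta:\Rpar(G,\Rel)\to\Lc(\Om,R)\rtimes_\theta G$ with $\eta([g])=1_g\delta_g$. It restricts to a homomorphism $\Theta_\Rel$ sending $q(\eps)$ to the function $\xi\mapsto q(\xi)$ on $\Om$.

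The map $\Theta_\Rel$ is injective by Lemma~\ref{local}. By compactness, a locally constant function on $\Om$ depends only on $\xi\cap S$ for some finite $S\subseteq G$. It is therefore a linear combination of the polynomials
\[
q_{T,S}=\prod_{g\in T}t_g\prod_{g\in S\setminus T}(1-t_g),\qquad T\subseteq S,
\]
which are the characteristic functions of the sets $\{\xi:\xi\cap S=T\}$. So $\Theta_\Rel$ is onto. This proves (i), and completes (iii) by the formulas for conjugation and for $\theta_g$. Now $\eta$ is onto because $\eta(a[g])=\Theta_\Rel(a)1_g\delta_g$, and it is injective by Lemma~\ref{graded}. This proves (iv).

For the converse, let $\xi\in X_G\setminus\Om$. As $\Om$ is closed, some $q=q_{T,S}$ equals $1$ at $\xi$ and vanishes on $\Om$. By (i), $q(\eps)=0$.
\end{proof}

\section{Subshift algebras}

In this section, we realize subshift algebras as partial group algebras with relations and determine when they are simple. Nothing from Section~3 is used.

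Let $\alf$ be an alphabet of any cardinality. Let $\X\subseteq\alf^\N$ be a nonempty \emph{subshift}, that is, the set of sequences avoiding a given set of forbidden words. Its \emph{language} $\lang$ consists of the words occurring in its points, including the empty word $\omega$. As usual, every letter is assumed to occur. For words $\alpha,\beta$, put
\[
C(\alpha,\beta)=\{\beta y\in\X:\alpha y\in\X\},\qquad Z_\beta=C(\omega,\beta),\qquad F_\alpha=C(\alpha,\omega).
\]
The set $C(\alpha,\beta)$ is empty unless $\alpha,\beta\in\lang$. Let $\U$ be the Boolean algebra of subsets of $\X$ generated by these sets.

\begin{definition}[\cite{BCGWSubshift}]\label{subalg}
The \emph{subshift algebra} $\alg$ is the unital $R$-algebra with generators $p_A$ ($A\in\U$) and $s_a,s_a^*$ ($a\in\alf$), and with relations
\begin{enumerate}[(i)]
\item $p_\X=1$, $p_\emptyset=0$, $p_{A\cap A'}=p_Ap_{A'}$ and $p_{A\cup A'}=p_A+p_{A'}-p_{A\cap A'}$;
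\item $s_as_a^*s_a=s_a$ and $s_a^*s_as_a^*=s_a^*$;
\item $s_\beta s_\alpha^*s_\alpha s_\beta^*=p_{C(\alpha,\beta)}$ for $\alpha,\beta\in\lang$.
\end{enumerate}
Here $s_\alpha=s_{a_1}\cdots s_{a_n}$ and $s_\alpha^*=s_{a_n}^*\cdots s_{a_1}^*$ for a word $\alpha=a_1\cdots a_n$, and $s_\omega=s_\omega^*=1$. We write $D$ for the commutative subalgebra spanned by the $p_A$.
\end{definition}

The relations are preserved by the linear anti-automorphism $*$ that fixes each $p_A$ and exchanges $s_a$ with $s_a^*$. They are also homogeneous for the free group $\F$ on $\alf$, if $p_A,s_a,s_a^*$ are given degrees $e,a,a^{-1}$. So $\alg$ has an involution $*$ and an $\F$-grading.

For $g\in\F$, let $\pi(g)$ be the product obtained from the reduced word of $g$ by writing $s_a$ for $a$ and $s_a^*$ for $a^{-1}$. The next proof follows the standard argument for such products; compare \cite[Chapter~12]{Exel}.

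\begin{proposition}\label{pi}
The map $\pi$ is a partial representation, and the $\eps_g$ generate $D$. We have $\pi(g)=s_\alpha s_\beta^*$ if $g$ has reduced form $\alpha\beta^{-1}$ with $\alpha,\beta\in\lang$, and $\pi(g)=0$ otherwise. The component of $\alg$ of degree $g$ is $D\pi(g)$.
\end{proposition}

\begin{proof}
We first show by induction that $s_\alpha s_\alpha^*s_\alpha=s_\alpha$ for all words $\alpha$, and that $s_\alpha=0$ if $\alpha\notin\lang$. Let $\alpha=a\lambda$. We may assume $\lambda\in\lang$, since otherwise $s_\lambda=0$. Then
\[
s_\alpha=s_ap_{F_a}p_{Z_\lambda}s_\lambda=s_ap_{Z_\lambda}p_{F_a}s_\lambda=s_\alpha s_\alpha^*s_\alpha,
\]
and $F_a\cap Z_\lambda=\emptyset$ if $\alpha\notin\lang$. Moreover, $s_a^*s_b=s_a^*p_{Z_a}p_{Z_b}s_b=0$ for distinct letters $a,b$. The description of $\pi(g)$ follows.

For $g=\alpha\beta^{-1}$ as in the statement, $\eps_g=p_{C(\beta,\alpha)}$ and $\eps_g\pi(g)=s_\alpha p_{F_\beta}p_{F_\alpha}s_\beta^*=\pi(g)$. So for every $g$ we have $\eps_g\in D$ and $\eps_g\pi(g)=\pi(g)$. Given $g,h\in\F$, write $g=uk$, $h=k^{-1}v$ and $gh=uv$, with no cancellation in these three products. Then
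\[
\pi(g)\pi(h)\pi(h^{-1})=\pi(u)\eps_k\eps_v\pi(k)=\pi(u)\eps_v\pi(k)=\pi(gh)\pi(h^{-1}).
\]
Applying $*$ gives Definition~\ref{parrep}(iii), so $\pi$ is a partial representation. By Lemma~\ref{basic}, $p_{C(\alpha,\beta)}=\pi(\beta)\eps_{\alpha^{-1}}\pi(\beta^{-1})=\eps_{\beta\alpha^{-1}}\eps_\beta$, so the $\eps_g$ generate $D$. The same lemma gives $\alg=\sum_gD\pi(g)$, and $D\pi(g)$ has degree $g$.
\end{proof}

Following \cite{GR}, let $V$ be the free $R$-module with basis $\{v_x:x\in\X\}$, and set $v_z=0$ for sequences $z\notin\X$. For $x\in\X$, define
\[
p_Av_x=1_A(x)v_x,\qquad s_av_x=v_{ax},\qquad
s_a^*v_x=\begin{cases}v_y&\text{if }x=ay,\\0&\text{if $x$ does not begin with }a.\end{cases}
\]
Then $s_\alpha s_\beta^*$ sends $v_{\beta y}$ to $v_{\alpha y}$ when $\beta y\in\X$, and kills the other basis vectors. The relations of Definition~\ref{subalg} follow at once, so $V$ is an $\alg$-module.

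Every $d\in D$ can be written as $\sum_ic_ip_{A_i}$, where the $A_i\in\U$ are nonempty and partition $\X$. Then $dv_x=d(x)v_x$, where $d(x)=c_i$ for $x\in A_i$. Thus $D$ acts faithfully, and we regard its elements as functions on $\X$ with level sets in $\U$. The next lemma lets us check homogeneous identities on points.

\begin{lemma}\label{points}
A homogeneous element of $\alg$ that annihilates $V$ is zero.
\end{lemma}

\begin{proof}
If $d\pi(g)$ annihilates $V$, then so does $d\eps_g\in D$. Hence $d\eps_g=0$ and $d\pi(g)=0$.
\end{proof}

We now recover \cite[Theorem~5.11]{BCGW}. Let $\Rel$ be the set of all polynomials $q$ with $q(\eps)=0$ in $\alg$. The relations listed in \cite{BCGW}, read with fractions in reduced form, generate this ideal of polynomials by Proposition~\ref{pi}, so they define the same algebra. Let $\tau$ be the partial action on $D$ induced by the maps $\beta y\mapsto\alpha y$, for $\alpha\beta^{-1}$ reduced.

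\begin{theorem}\label{realization}
The assignment $[g]\mapsto\pi(g)$ defines an isomorphism $\Xi:\Rpar(\F,\Rel)\to\alg$. It maps $\Apar(\F,\Rel)$ onto $D$ and carries conjugation to $\tau$.
\end{theorem}

\begin{proof}
By Proposition~\ref{pi}, $\Xi$ exists, is onto, and maps $\Apar(\F,\Rel)$ onto $D$. It is injective on $\Apar(\F,\Rel)$ by the choice of $\Rel$, hence injective by Lemma~\ref{graded}. Finally, for $g=\alpha\beta^{-1}$ reduced, the action on $V$ shows that the function $\pi(g)d\pi(g^{-1})$ takes the value $d(\beta y)$ at $\alpha y\in C(\beta,\alpha)$ and vanishes elsewhere.
\end{proof}

\subsection{The simplicity criterion}

From now on, $B$ denotes a finite subset of $\lang$, and $F_B=\bigcap_{\beta\in B}F_\beta$. We take $B$ nonempty, which loses nothing because $F_\omega=\X$. For $\alpha,\gamma\in\lang$, put
\[
E_B(\gamma,\alpha)=\bigcap_{\beta\in B}C(\beta\gamma,\alpha)=\{\alpha y\in\X:\gamma y\in F_B\}\in\U.
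\]

\begin{definition}[\cite{BCGWCstar,BCGW}]
The subshift $\X$ satisfies \emph{condition (L)} if no $F_B$ is a singleton $\{\gamma^\infty\}$ with $\gamma$ a nonempty word. It is \emph{compactly cofinal} if, whenever $F_B\neq\emptyset$, every net in $\X$ has a subnet lying in one of the sets $E_B(\gamma,\alpha)$.
\end{definition}

We need two elementary facts about these sets.

\begin{lemma}\label{cover}
The subshift $\X$ is compactly cofinal if and only if, whenever $F_B\neq\emptyset$, finitely many of the sets $E_B(\gamma,\alpha)$ cover $\X$.
\end{lemma}

\begin{proof}
Given a finite cover, any net lies cofinally often in one of its members. If there is no finite cover, choose for each finite family of these sets a point outside its union. This gives a net, directed by inclusion of families, that is eventually outside each $E_B(\gamma,\alpha)$.
\end{proof}

\begin{lemma}\label{prefix}
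Let $x\in A\in\U$. For every sufficiently long prefix $\mu$ of $x$, there is $B$ such that $x\in\mu F_B\subseteq A$.
\end{lemma}

\begin{proof}
For fixed $x$, the property passes to larger sets. It also passes to finite intersections, since $\mu F_B\cap\mu F_{B'}=\mu F_{B\cup B'}$. So we may assume that $A$ is $C(\alpha,\beta)$ or its complement. In the first case, write $\mu=\beta\lambda$ and take $B=\{\mu,\alpha\lambda\}$. In the second, either $x$ does not begin with $\beta$, or $x=\beta z$ and $\alpha z$ contains a forbidden word. Once $\mu$ is long, the same holds for every point of $Z_\mu$, and we take $B=\{\mu\}$.
\end{proof}

\begin{proposition}\label{reduce}
Let $R$ be a field and let $\X$ satisfy condition \textup{(L)}. Then every nonzero ideal $I$ of $\alg$ contains some $p_{F_B}$ with $F_B\neq\emptyset$.
\end{proposition}

\begin{proof}
Take an element $\sum_gd_g\pi(g)$ of $I$ with a nonzero term $d_h\pi(h)$, and multiply it on the right by $\pi(h^{-1})$. By Proposition~\ref{pi}, the result has the form
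\[
u=d+\sum_{i=1}^nd_is_{\alpha_i}s_{\beta_i}^*\in I,\qquad d=d_h\eps_h\neq0,\quad d_i\in D,\quad\alpha_i\neq\beta_i.
\]
Let $c$ be a nonzero value of $d$, and let $A=\{x\in\X:d(x)=c\}\in\U$.

Call $x$ \emph{fixed} if $x=\alpha_iy=\beta_iy$ for some $i$ and $y$. In that case $\{\alpha_i,\beta_i\}=\{\nu,\nu\gamma\}$ with $\gamma\neq\omega$, and $y=\gamma y$, so $x=\nu\gamma^\infty$. In particular, there are at most $n$ fixed points. Suppose that all points of $A$ are fixed, and let $x=\nu\gamma^\infty$ be one of them. As $A$ is finite, for large $k$ no other point of $A$ begins with $\mu=\nu\gamma^k$. Lemma~\ref{prefix} then gives $\mu F_B=\{x\}$ for some $B$. So $F_B=\{\gamma^\infty\}$, contrary to (L).

We may therefore choose $x\in A$ that is not fixed. If $\mu$ is a long enough prefix of $x$, then for no $i$ and $y$ do both $\alpha_iy$ and $\beta_iy$ begin with $\mu$. This is clear if $\alpha_i$ or $\beta_i$ is not a prefix of $x$. Otherwise $x=\alpha_iz=\beta_iz'$ with $z\neq z'$, and $y$ cannot share a long prefix with both $z$ and $z'$. Choose such a $\mu$, long enough that Lemma~\ref{prefix} gives $B$ with $x\in\mu F_B\subseteq A$.

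By the choice of $\mu$, each $s_\mu^*d_is_{\alpha_i}s_{\beta_i}^*s_\mu$ annihilates $V$. By the choice of $B$, the element $s_\mu^*ds_\mu p_{F_B}$ acts on $V$ as $cp_{F_B}$. Lemma~\ref{points} now gives $s_\mu^*us_\mu p_{F_B}=cp_{F_B}$, and so $p_{F_B}\in I$.
\end{proof}

\begin{theorem}\label{simple}
Let $\X$ be a subshift over any alphabet, and let $R$ be a field. Then $\alg$ is simple if and only if $\X$ is compactly cofinal and satisfies condition \textup{(L)}.
\end{theorem}

\begin{proof}
($\Leftarrow$) The algebra is nonzero because $V\neq0$. By Proposition~\ref{reduce}, a nonzero ideal $I$ contains some $p_{F_B}$ with $F_B\neq\emptyset$. By Lemma~\ref{points},
\[
p_{E_B(\gamma,\alpha)}=s_\alpha s_\gamma^*p_{F_B}s_\gamma s_\alpha^*\in I\qquad\text{for all }\alpha,\gamma\in\lang.
\]
By Lemma~\ref{cover}, finitely many of these sets, say $E_1,\dots,E_m$, cover $\X$. Then $\prod_j(1-p_{E_j})=0$, so $1\in I$.

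($\Rightarrow$) Let $F_B\neq\emptyset$. Then $p_{F_B}\neq0$, so it generates the unit ideal. By Proposition~\ref{pi},
\[
1=\sum_{j=1}^mu_j\,p_{F_B}d_js_{\gamma_j}s_{\alpha_j}^*
\]
for some $u_j\in\alg$, $d_j\in D$ and $\alpha_j,\gamma_j\in\lang$. For each $x\in\X$, some term does not kill $v_x$, and this forces $x\in E_B(\gamma_j,\alpha_j)$. By Lemma~\ref{cover}, $\X$ is compactly cofinal.

Finally, suppose that $F_B=\{\gamma^\infty\}$ with $\gamma\neq\omega$. Then $p_{F_B}-s_\gamma p_{F_B}$ annihilates $V$. It is nonzero, since its component of degree $e$ is $p_{F_B}$. So the annihilator of $V$ is a nonzero proper ideal, contrary to simplicity. Hence (L) holds.
\end{proof}

\begin{remark}
The variants of the criterion in \cite{BCGW} follow from Lemma~\ref{cover}. For a countable alphabet, the sets $E_B(\gamma,\alpha)$ can be listed as $E_1,E_2,\dots$. Choosing $x_n\notin E_1\cup\dots\cup E_n$ in the proof of that lemma shows that sequences may replace nets, which is \emph{sequential cofinality}. For a finite alphabet, a finite cover exists exactly when the sets with $|\alpha|+|\gamma|\leq N$ cover $\X$ for some $N$, which is the \emph{hyper cofinality} of \cite{DE17}.
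\end{remark}

\end{document}
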